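\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{proc}[dfn]{Procedure}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ba}{\bar a}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\dist}{dist}
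\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{A complete rigorous integrator and global existence for semilinear parabolic PDEs without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend rigorous integration up to infinite time to solutions of semilinear parabolic PDEs that do not converge to a hyperbolic equilibrium. For polynomial systems on a torus of any dimension, a branching multi-step scheme gives a finite certificate of global existence if and only if the initial datum lies in the basin of a compact attractor. If boundedness survives forcing of size $\delta$, the certificate has $O(\delta^{-D})$ time steps, for every $D$ above the Lyapunov dimension. For the scalar class that contains the Swift--Hohenberg and Ohta--Kawasaki equations, an energy test encloses every uniformly stable bounded solution on $[0,\infty)$ with error $\eps$, at a cost polynomial in $1/\eps$. Neither symmetry nor a spectral gap is assumed. The test uses \L ojasiewicz constants, which always exist and which we compute when the limit has finite multiplicity. An Ohta--Kawasaki example shows that every method needs a power of $1/\eps$.
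\end{abstract}

\section{Introduction}\label{sec:intro}

A basic task in infinite-dimensional dynamics is to prove that a given solution of a parabolic partial differential equation (PDE) exists for all time, and to locate it with explicit error bounds. Duchesne, Lessard and Takayasu \cite{DLT} developed computer-assisted proofs of this kind for
\begin{equation}\label{eq:PDE}
u_t=(\lambda_0+\lambda_1\Delta+\lambda_2\Delta^2)u+\Delta^pN(u),\qquad x\in\prod_{j=1}^d[-\pi/L_j,\pi/L_j],
\end{equation}
with periodic boundary conditions. Here $N$ is a polynomial, $p\in\{0,1\}$, and either $\lambda_2<0$, or $\lambda_2=p=0<\lambda_1$. They consider even solutions in dimension $d\le3$. Their multi-step theorem \cite[Theorem 4.3]{DLT} encloses a solution on a bounded time interval. For $p=0$, their global existence theorem \cite[Theorem 5.1]{DLT} applies once the enclosure is close to an equilibrium whose linearization generates an exponentially decaying semigroup.

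These results have since been extended. Van den Berg and Breden \cite{BB}, continuing \cite{BBS}, allow derivatives in the nonlinearity and take an infinitely long time step near a stable hyperbolic equilibrium. Lessard and Takayasu \cite{LT} sharpen the bounds of \cite{DLT} and obtain global enclosures for even solutions of the 2D Ohta--Kawasaki equation, by a contraction argument around an approximate equilibrium. Cadiot and Lessard \cite{CL} treat a 2D Navier--Stokes flow that tends to zero. Other limit sets have been handled in particular equations, for instance periodic orbits in \cite{Z} and a zero solution with a center direction in \cite{TLJO}. All these criteria are sufficient conditions. The spectral hypothesis of \cite{DLT,BB} excludes recurrent behavior and degenerate equilibria. Without the even symmetry it excludes every nonconstant equilibrium of \eqref{eq:PDE}, because translations produce a kernel.

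In this paper, we remove the spectral hypothesis and give criteria that are necessary and sufficient.

First, for general polynomial semilinear systems, we replace the chain of time steps and the final trapping ball by a finite branching family of time steps. Such a certificate exists exactly when the solution stays bounded under small forcing, or equivalently when the datum lies in the basin of a compact attractor (Theorem~\ref{thm:complete}). The dynamics on the attractor is arbitrary. If forcing of size $\delta$ is tolerated, then $O(\delta^{-D})$ time steps suffice for every $D$ above the Lyapunov dimension (Theorem~\ref{thm:cost}). The exponent does not grow with the number of Fourier modes used.

Second, for \eqref{eq:PDE} in any dimension, with zero mean if $p=1$, we obtain enclosures
\begin{equation}\label{eq:goal}
\sup_{t\ge0}\|u(t)-\bar u(t)\|\le\eps
\end{equation}
at a cost polynomial in $1/\eps$. Our test is passed for all small $\eps$ exactly when the solution converges to a local minimizer of the energy, or equivalently when it is bounded and uniformly stable (Theorem~\ref{thm:stable}). The test involves constants whose existence is in general proved nonconstructively. We compute them when the limit has finite multiplicity modulo translations (Theorem~\ref{thm:effective}). For every minimizer that is isolated modulo translations, they can be avoided at the price of an unknown translation in \eqref{eq:goal} (Theorem~\ref{thm:isolated}). For even solutions no such translation occurs.

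Third, a power of $1/\eps$ is unavoidable. For an Ohta--Kawasaki equation with a polynomial potential, any method that achieves \eqref{eq:goal} must read $c\eps^{-1/3}$ digits of the datum (Theorem~\ref{thm:lower}). When the kernel at the limit comes only from translations, our cost is polynomial in $\log(1/\eps)$.

We use several known ideas. The relation between attractors and pseudo-orbits is due to Conley \cite{Con}. In locally compact phase spaces, robust boundedness is known to be verifiable \cite{Col,Rat,Neu}. For the Navier--Stokes equations on a bounded time interval, completeness of an a posteriori test is proved in \cite{CCRT}. Our count of time steps adapts the dimension estimates of Ma\~n\'e \cite{Man} and of Chepyzhov and Ilyin \cite{CI} to approximate solutions. Convergence in analytic gradient flows is due to \L ojasiewicz \cite{Loj} and Simon \cite{Sim}. See \cite{CM} for length bounds of the type used here, and \cite{AK} for the equivalence of stability and local minimality in finite dimensions. The bound on the \L ojasiewicz exponent by the multiplicity is classical \cite{Tei}. We prove a version with explicit constants that tolerates numerical errors.

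Section~\ref{sec:setup} fixes the setting, and Section~\ref{sec:step} treats one time step. The branching scheme is the subject of Section~\ref{sec:branching}. Section~\ref{sec:gradient} establishes \eqref{eq:goal}, and Section~\ref{sec:OK} contains the lower bound.

\section{Function spaces and approximate solutions}\label{sec:setup}

\subsection{The phase space and the class of equations}

We identify a real, possibly vector-valued, function $u$ with its Fourier coefficients $a=(a_k)_{k\in\Z^d}$. Fix a rational $\nu\ge1$, write $|k|=\sum_j|k_j|$, and set
\[
\|a\|_s=\sum_k|a_k|\nu^{|k|}e^{s|k|},\qquad\|a\|=\|a\|_0 .
\]
These are Banach algebra norms. Let $X$ be the space of real functions with $\|a\|<\infty$. We may also impose zero mean, evenness in each variable, or both, if the equation preserves these conditions. We write $B(v,r)$ for a closed ball in $X$, $B_R=B(0,R)$, and $\Pi_m$ for the projection onto the modes $|k|\le m$. The letters $C,c$ denote positive constants that may change from line to line.

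We consider
\begin{equation}\label{eq:ODE}
\dot a=f(a):=\cL a+\cQ\cN(a),\qquad a(0)=\varphi\in X .
\end{equation}
Here $\cN$ is a polynomial in $u$ whose coefficients are trigonometric polynomials. The Fourier multipliers $\cL$ and $\cQ$ have real symbols $\mu_k$ and matrix symbols $Q_k$, respectively, with
\begin{equation}\label{eq:symbols}
|\mu_k|\le C(1+|k|)^\sigma,\quad\mu_k\le C-c|k|^\sigma,\quad|Q_k|\le C(1+|k|)^q,\qquad\sigma\ge2,\quad0\le q<\sigma .
\end{equation}
This class contains \eqref{eq:PDE}, the Kuramoto--Sivashinsky equation, and the Navier--Stokes equations with a trigonometric polynomial force.

By the algebra property there is an explicit nondecreasing function $g$ such that
\begin{equation}\label{eq:g}
\|\cN(a)\|_s\le g(R)R,\qquad\|\cN(a)-\cN(b)\|_s\le g(R)\|a-b\|_s
\end{equation}
for $R\ge1$, $0\le s\le2$ and all complex sequences with $\|a\|_s,\|b\|_s\le R$. Put $\gamma=q/\sigma$. By \eqref{eq:symbols} we can choose $\beta,K>0$ with $\beta-\mu_k-|k|\ge1$ and $|Q_k|\le K(\beta-\mu_k-|k|)^\gamma$ for all $k$. Since $y^\gamma e^{-y}\le1$ for $y\ge0$,
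\begin{equation}\label{eq:kernel}
e^{(\mu_k+|k|)t}\le e^{\beta t},\qquad|Q_k|e^{(\mu_k+|k|)t}\le Kt^{-\gamma}e^{\beta t}\qquad(t>0).
\end{equation}
We also use the algebra norm $\|a\|_*=\sum_k(1+|k|)^\sigma|a_k|\nu^{|k|}$.

\begin{dfn}
A continuous curve $b:[0,T]\to X$ is a \emph{$\delta$-solution} if
\[
b(t)=e^{t\cL}b(0)+\int_0^te^{(t-s)\cL}\bigl(\cQ\cN(b(s))+\psi(s)\bigr)\,ds
\]
for a piecewise continuous $\psi:[0,T]\to X$ with $\sup\|\psi\|\le\delta$. It is a $\delta$-solution \emph{from $\varphi$} if also $\|b(0)-\varphi\|\le\delta$.
\end{dfn}

A numerical approximation with defect at most $\delta$ is a $\delta$-solution. The exact solution with datum $v$ is denoted by $S_tv$.

\subsection{Computational conventions}

Cost means the number of bit operations. We assume that the constants in \eqref{eq:symbols} are known, and that $L_j$, $\mu_k$, $Q_k$ and the coefficients of $\cN$ can be computed to $n$ digits at a cost polynomial in $n+|k|$. This holds for \eqref{eq:PDE} with algebraic parameters.

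An algorithm reads $\varphi$ by requesting, at cost $n$, a dyadic trigonometric polynomial in $X$ within $2^{-n}$ of $\varphi$. In statements about cost we assume that the answer has degree $O(n)$ and coefficients with $O(n)$ digits. Such answers exist if $\|\varphi\|_s<\infty$ for some $s>0$.

To try countably many parameter values \emph{in parallel} means to give the $j$-th one a share $1/(2j^2)$ of the operations. With several parameters, the shares are multiplied.

\section{Rigorous integration over one time step}\label{sec:step}

\subsection{Explicit bounds for the solution map}

The first lemma is the smoothing argument of Foias and Temam \cite{FT}.

\begin{lem}\label{lem:local}
Let $M\ge1$, and let $\tau\in(0,1]$ be rational with $e^{\beta\tau}\le2$ and $4Kg(4M)\tau^{1-\gamma}\le1-\gamma$. If $0\le s\le1$ and $\|v\|_s,\|v'\|_s\le M$, then the solutions exist on $[0,\tau]$ and
\[
\|S_tv\|_{s+t}\le4M,\qquad\|S_tv-S_tv'\|_{s+t}\le4\|v-v'\|_s .
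\]
The same holds for the Galerkin systems $\dot a=\Pi_mf(a)$ on $\Pi_mX$.
\end{lem}

\begin{proof}
Use the norm $\sup_{t\le\tau}\|a(t)\|_{s+t}$. By \eqref{eq:g} and \eqref{eq:kernel}, the term $e^{t\cL}v$ has norm at most $2\|v\|_s$. On the ball of radius $4M$, the Duhamel term has norm at most $2M$ and Lipschitz constant at most $1/2$. The contraction mapping theorem applies.
\end{proof}

Thus a solution is smooth for $t>0$ and continues as long as it is bounded. The map $S_t$ is $C^1$ on its open domain, and $S_\tau B_M$ is relatively compact.

\begin{lem}\label{lem:stab}
Let $R\ge1$ and $\tau>0$. Choose $\kappa>\beta$ with $2Kg(R)\Gamma(1-\gamma)\le(\kappa-\beta)^{1-\gamma}$, and $m$ with $\mu_*:=\max_{|k|>m}\mu_k<0$. Set
\[
W=2e^{\kappa\tau},\qquad\eta_m=e^{\mu_*\tau}+e^{\kappa\tau}\Bigl(\frac{\kappa-\beta}{|\mu_*|}\Bigr)^{1-\gamma}.
\]
If $b_i$ is a $\delta_i$-solution that stays in $B_R$ up to time $t\le\tau$, for $i=1,2$, then
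\begin{equation}\label{eq:lip}
\|b_1(t)-b_2(t)\|\le W\bigl(\|b_1(0)-b_2(0)\|+\tau(\delta_1+\delta_2)\bigr).
\end{equation}
If the solutions with data $v,v'$ stay in $B_R$ up to time $\tau$ and $\Pi_mv=\Pi_mv'$, then
\begin{equation}\label{eq:tail}
\|S_\tau v-S_\tau v'\|\le\eta_m\|v-v'\| .
\end{equation}
\end{lem}

\begin{proof}
In the norm $\sup_te^{-\kappa t}\|a(t)\|$, the Duhamel term has Lipschitz constant at most
\[
Kg(R)\int_0^\infty s^{-\gamma}e^{-(\kappa-\beta)s}\,ds\le\tfrac12 .
\]
This gives \eqref{eq:lip}. For \eqref{eq:tail}, write $S_tv-S_tv'=e^{t\cL}(v-v')+h(t)$. The first term has norm at most $e^{\mu_*t}\|v-v'\|$. By rearrangement,
\[
\int_0^t(t-s)^{-\gamma}e^{\mu_*s}\,ds\le\int_0^ts^{-\gamma}e^{\mu_*s}\,ds\le\Gamma(1-\gamma)|\mu_*|^{\gamma-1}.
\]
Hence $\sup_te^{-\kappa t}\|h(t)\|\le2Kg(R)\Gamma(1-\gamma)|\mu_*|^{\gamma-1}\|v-v'\|$, and \eqref{eq:tail} follows.
\end{proof}

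A \emph{$\zeta$-net} is a finite set $Z$ of dyadic points of $\Pi_mB_1$ that comes within $\zeta$ of every point of $\Pi_mB_1$. Suppose that all solutions starting in $B(v,r)$ stay in $B_R$ up to time $\tau$. Passing from $v+rh$ to $v+r\Pi_mh$, and then to $v+rz$, we obtain
\begin{equation}\label{eq:cover}
S_\tau B(v,r)\subset\bigcup_{z\in Z}B\bigl(S_\tau(v+rz),(W\zeta+\eta_m)r\bigr).
\end{equation}
Since $\eta_m\to0$, the factor $W\zeta+\eta_m$ can be made small with a net that does not depend on $v$ or $r$.

The next lemma converts a small jump into a small forcing.

\begin{lem}\label{lem:steer}
Let $M,\tau$ be as in Lemma~\ref{lem:local}. There is $C$ such that, if $\|v\|\le M$ and $h\in X$ has $\|h\|_*\le1$, then some $C\|h\|_*$-solution $b$ satisfies $b(0)=v$ and $b(\tau)=S_\tau v+h$.
\end{lem}

\begin{proof}
Take $b(t)=S_tv+\ell(t)h$ with $\ell(t)=\max(0,2t/\tau-1)$. Its forcing is $\dot\ell h-\ell\cL h+\cQ(\cN(S_tv)-\cN(b))$, which vanishes for $t<\tau/2$. For $t\ge\tau/2$ the norm $\|S_tv\|_*$ is bounded, and \eqref{eq:symbols} gives the estimate.
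\end{proof}

\subsection{Computing the approximate solution}

\begin{lem}\label{lem:compute}
Let $R\ge1$, and take $\tau$ from Lemma~\ref{lem:local} with $M=3R$. Let $v\in B_R$ be a dyadic trigonometric polynomial of degree at most $n$, with $O(n)$ digits per coefficient. At a cost polynomial in $n$, one can compute a $2^{-n}$-solution $\ba$ on $[0,\tau]$ with $\ba(0)=v$, which has finitely many modes and is piecewise polynomial in time. One can also compute a dyadic $v'$, with degree and number of digits $O(n)$, such that $\|v'-S_\tau v\|_*\le2^{-n}$.
\end{lem}

\begin{proof}
We have $\|v\|_{1/n}\le3R$. So the Galerkin solution $a^m$ of order $m\ge n$ satisfies $\|a^m(t)\|_{1/n}\le12R$. Its defect $(I-\Pi_m)\cQ\cN(a^m)$ has norm at most $C\sup_{j>m}(1+j)^qe^{-j/n}$, which is below $2^{-n-1}$ for a suitable $m=O(n^2)$.

On a fixed ball of the complexification of $\Pi_mX$, the size and the Lipschitz constant of $f$ are $O(m^\sigma)$. Hence $a^m$ is holomorphic and bounded on discs of radius $cm^{-\sigma}$ around the points of $[0,\tau]$. Apply the Taylor method of order $l$, with steps of half this radius. It has $O(m^\sigma)$ steps, and approximates $a^m$ and $\dot a^m$ within $2^{-cl}e^{Cm^\sigma}$. An order and a working precision polynomial in $n$ therefore give the required defect.

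For $v'$, apply the first part with a fixed multiple of $n$ and use \eqref{eq:lip}. Then truncate and round $\ba(\tau)$. The bound $\|S_\tau v\|_\tau\le12R$ shows that degree $O(n)$ suffices.
\end{proof}

\begin{cor}\label{cor:finite}
For fixed $R$, a solution that stays in $B_{R-1}$ on $[0,T]$ can be enclosed there with error $\eps$, at a cost polynomial in $T+\log(1/\eps)$.
\end{cor}

\begin{proof}
Iterate Lemma~\ref{lem:compute}, keeping the end points at a fixed precision $2^{-n}$ and hence at degree $O(n)$. By \eqref{eq:lip}, each step multiplies the error by a bounded factor. So $n=O(T+\log(1/\eps))$ suffices.
\end{proof}

\section{Branching multi-step scheme of rigorous integration}\label{sec:branching}

\subsection{Validation theorem for global existence}

\begin{dfn}
Let $R,\tau,m,W,\eta_m$ be as in Lemma~\ref{lem:stab}, and let $Z$ be a $\zeta$-net. A \emph{certificate} consists of a finite set $\cV\subset X$ of dyadic trigonometric polynomials, rational numbers $r_v>\epsilon_v\ge0$, and numerical approximations $\ba^{v,z}$ on $[0,\tau]$, such that for all $v\in\cV$ and $z\in Z$:
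\begin{itemize}
\item[\rm(C1)] $\|\ba^{v,z}(0)-v-r_vz\|+\tau\sup_t\|\dot{\ba}^{v,z}-f(\ba^{v,z})\|\le\epsilon_v$;
\item[\rm(C2)] $\sup_t\|\ba^{v,z}(t)\|+3Wr_v\le R$;
\item[\rm(C3)] $\|\ba^{v,z}(\tau)-v'\|+W\epsilon_v+(W\zeta+\eta_m)r_v<r_{v'}$ for some $v'\in\cV$.
\end{itemize}
Its \emph{trapping region} is $\cT=\bigcup_vB(v,r_v)$. Its \emph{tube} is the union of all the balls $B(\ba^{v,z}(t),3Wr_v)$.
\end{dfn}

\begin{thm}[\bf Global existence via a certificate]\label{thm:sound}
Given a certificate, there is $\delta>0$ such that every $\delta$-solution with $b(0)\in\cT$ stays in the tube, and lies in $\cT$ at the times $i\tau$. In particular, every solution starting in $\cT$ is global and bounded by $R$. The closure of $S_\tau\cT$ lies in the interior of $\cT$.
\end{thm}

\begin{proof}
Let $b(0)\in B(v,r_v)$ and $z\in Z$. As long as $t\le\tau$ and $b$ stays in $B_R$, (C1) and \eqref{eq:lip} give
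\[
\|b(t)-\ba^{v,z}(t)\|\le W(2r_v+\epsilon_v+\tau\delta)<3Wr_v
\]
for small $\delta$. By (C2), $b$ cannot reach the boundary of $B_R$. So \eqref{eq:cover} applies, and $\|S_\tau(v+r_vz)-\ba^{v,z}(\tau)\|\le W\epsilon_v$. By (C3), $S_\tau\cT$ lies in $\bigcup_{v'}B(v',r_{v'}-c)$ for some $c>0$. If $W\tau\delta<c$, then $b(\tau)\in\cT$, and we iterate.
\end{proof}

An \emph{attractor} is a compact set $\cA$, with $S_t\cA=\cA$ for all $t\ge0$, that has a neighborhood whose solutions are global and approach $\cA$ uniformly. Its \emph{basin} is the set of data whose solutions are global and approach $\cA$.

\begin{thm}[\bf Completeness]\label{thm:complete}
For $\varphi\in X$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\varphi$ is in the interior of the trapping region of a certificate.
\item[\rm(b)] $\varphi$ is in the basin of an attractor.
\item[\rm(c)] For some $\delta>0$, all $\delta$-solutions from $\varphi$ stay in one bounded set.
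\end{itemize}
\end{thm}

\begin{rem}
The situation of \cite[Theorem 5.1]{DLT} is the special case of {\rm(b)} in which the attractor is a linearly stable equilibrium. Boundedness of the exact solution cannot replace {\rm(c)}. The solution of $u_t=\Delta u+u(1-u)^2$ with $u(0)=1/2$ is bounded, but it blows up after any increase of $\lambda_0$. So no argument that remains valid for nearby coefficients can prove that it is global.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Assume (a). The set $\cK=\overline{S_\tau\cT}$ is compact and lies in the interior of $\cT$. Hence $\cA=\bigcap_iS_{i\tau}\cK$ satisfies $S_\tau\cA=\cA$ and attracts $\cT$ uniformly under $S_\tau$. For small $t$, the set $S_t\cA$ lies in $\cT$ and is invariant under $S_\tau$, so it lies in $\cA$. Therefore $S_t\cA\subset\cA$ for all $t$, with equality because $S_\tau\cA=\cA$. By \eqref{eq:lip}, the attraction is uniform in continuous time. This proves (b).

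Assume (b), and let $O_\rho$ be the $\rho$-neighborhood of the attractor. By uniform attraction and \eqref{eq:lip}, for small $\rho$ the solutions starting in $O_\rho$ stay in $O_1$. Choose $T$ with $S_TO_\rho\subset O_{\rho/2}$. By \eqref{eq:lip}, for small $\delta$ every $\delta$-solution starting in $O_\rho$ stays in $O_2$ up to time $T$ and is then in $O_\rho$ again. Also, $\delta$-solutions from $\varphi$ follow $S_t\varphi$ until it enters $O_{\rho/2}$. This proves (c).

That (c) implies (a) is part of Theorem~\ref{thm:cost} below.
\end{proof}

\subsection{Constructing the certificate}

\begin{proc}\label{proc}
Let $R\ge3$ be an integer. Take $\tau$ from Lemma~\ref{lem:local} with $M=3R$, and $W,\eta_m$ from Lemma~\ref{lem:stab} with radius $14R$. Fix $m$ and a $\zeta$-net $Z$ with $W\zeta+\eta_m\le1/8$. Let $r\le1/(4W)$ be a power of $2$.
\begin{itemize}
\item[\rm(P1)] Start with $\cV=\{v_0\}$, where $\|v_0-\varphi\|\le r/2$.
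\item[\rm(P2)] Take an untreated $v\in\cV$. Stop with failure if an upper bound for $\|v\|$, accurate to within $1$, exceeds $R-1$.
\item[\rm(P3)] For each $z\in Z$ in turn, compute $\ba^{v,z}$ satisfying {\rm(C1)} with $r_v=r$ and $\epsilon_v=r/(16W)$, and $v'$ with $\|v'-S_\tau(v+rz)\|_*\le r/16$. Compute $\dist(v',\cV)$ to within $r/16$, and add $v'$ to $\cV$ if the result exceeds $r/2$.
\item[\rm(P4)] Stop with success if all points of $\cV$ have been treated. Otherwise return to {\rm(P2)}.
\end{itemize}
\end{proc}

A successful run yields a certificate with bound $14R$, and $\varphi$ is in the interior of its trapping region. Indeed, the left side of (C2) is at most $12R+2$, and that of (C3) is at most $14r/16$. Distinct points of $\cV$ are more than $7r/16$ apart.

To count these points we use the covering definition of the Lyapunov dimension, which is suited to Banach spaces. For a bounded operator $U$, let $\mathsf N(U,\theta)$ be the least number of balls of radius $\theta$ that cover $UB_1$. Put $\vol_D(U)=\inf_{\theta>0}\mathsf N(U,\theta)\theta^D$. This quantity is submultiplicative in $U$. For a compact invariant set $\cI$, define
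\[
\dim_L\cI=\inf\Bigl\{D>0:\ \lim_{t\to\infty}\sup_{v\in\cI}\vol_D(DS_t(v))=0\Bigr\}.
\]
For a closed set $\cB\subset B_{R-2}$, let $\Inv\cB$ be the union of the solutions that are defined for all $t\in\R$ and stay in $\cB$. It is compact by Lemma~\ref{lem:local}. By \eqref{eq:lip} and \eqref{eq:tail}, we have $\mathsf N(DS_\tau(v),1/8)\le|Z|$ on this set. So $\dim_L\Inv\cB\le\log_8|Z|<\infty$.

\begin{thm}[\bf Size of the certificate]\label{thm:cost}
Let $\cB\subset B_{R-2}$ be closed, and let $D>\dim_L\Inv\cB$. There is $C$ with the following property. Suppose that $0<\delta\le1$ and that all $\delta$-solutions from $\varphi$ stay in $\cB$. Then, for $r\le\delta/C$, Procedure~\ref{proc} succeeds after at most $Cr^{-D}$ time steps. Its tube lies within $4Wr$ of the set of values of these $\delta$-solutions.

Without knowledge of $\cB$ or $\delta$, a certificate is found at cost $O(\delta^{-2D})$.
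\end{thm}

The proof rests on the following lemma.

\begin{lem}\label{lem:entropy}
In the setting of Theorem~\ref{thm:cost}, let $\cR$ be the set of values of the $\delta$-solutions from $\varphi$ at the times $i\tau$, $i\ge0$. There are $C,\delta_0$, independent of $\varphi$, such that for $\delta\le\delta_0$ the set $\cR$ is covered by $C\delta^{-D}$ sets of diameter at most $C\delta$.
\end{lem}

\begin{proof}
Put $\cI=\Inv\cB$. If a $\delta$-solution $b$ from $\varphi$ is continued by an exact solution, it remains a $\delta$-solution. So the continuation is global and stays in $\cB$. By \eqref{eq:lip},
\begin{equation}\label{eq:chain}
\|b((i+n)\tau)-S_{n\tau}b(i\tau)\|\le C_n\delta .
\end{equation}
In particular, for $i\ge1$ the point $b(i\tau)$ is within $C\delta$ of the compact set $\cK=\{\|a\|_\tau\le12R\}$.

Choose $D'<D$ in the set that defines $\dim_L\cI$, and $\epsilon>0$ so small that
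\[
\epsilon16^{D'}<1,\qquad\epsilon16^{D'}\sum_{j\ge1}2^{j(D'-D)}\le\tfrac12 .
\]
Fix $n$ with $\vol_{D'}(DS_{n\tau}(v))<\epsilon$ on $\cI$. For $v\in\cI$, choose $\theta$ with $\mathsf N(DS_{n\tau}(v),\theta)\theta^{D'}<\epsilon$. Choose the integer $j=j(v)\ge1$ with $8\theta\le2^{-j}<16\theta$, and an open ball $O_v$ around $v$ on which $\|DS_{n\tau}-DS_{n\tau}(v)\|\le\theta$. If a subset of $O_v$ has diameter at most $2^j\rho$, then its image under $S_{n\tau}$ is covered by $\epsilon16^{D'}2^{jD'}$ sets of diameter at most $4\theta2^j\rho\le\rho/2$.

Finitely many $O_v$ cover $\cI$. Let $j_0$ be the largest of their indices $j(v)$. Choose $\lambda\in(0,1]$ such that $B(w,\lambda)$ lies in one of them whenever $\dist(w,\cI)\le\lambda$.

There are $n_0,\delta_0$ such that $\dist(b(i\tau),\cI)\le\lambda$ for $i\ge n_0$ and $\delta\le\delta_0$. Otherwise, take counterexamples $b_l$ with $i_l\to\infty$ and $\delta_l\to0$. By compactness of $\cK$, along a subsequence $b_l((i_l-i)\tau)$ converges for every $i\ge0$. By \eqref{eq:chain}, the limits lie on a solution in $\cB$ defined for all time. So they belong to $\cI$, which is a contradiction.

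Let $H(\rho)$ be the least number of sets of diameter at most $\rho$ that cover $\cR$, and put $\rho_0=2^{-j_0}\lambda$. After decreasing $\delta_0$, compactness of $\cK$ gives $H(\rho_0)\le C$. We claim that
\begin{equation}\label{eq:rec}
H(\rho)\le n_0+n+\sum_{j=1}^{j_0}\epsilon16^{D'}2^{jD'}H(2^j\rho)\qquad(C\delta\le\rho\le\rho_0).
\end{equation}
For $i<n_0+n$, all values $b(i\tau)$ are within $\rho/2$ of $S_{i\tau}\varphi$. This accounts for the first term. For each $j$, cover $\cR$ by $H(2^j\rho)$ sets of diameter at most $2^j\rho$, and keep those that lie in some $O_v$ with $j(v)=j$. If $i\ge n_0+n$, then $b((i-n)\tau)$ belongs to a kept set, by the choice of $\lambda$. By \eqref{eq:chain}, $b(i\tau)$ is within $\rho/4$ of the image of that set. This proves \eqref{eq:rec}.

Induction over dyadic scales, with the choice of $\epsilon$, now gives $H(\rho)\le C\rho^{-D}$ down to $\rho=C\delta$.
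\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
The hypothesis persists when $\delta$ decreases. So we may assume that $\delta=C_*r\le\delta_0$, where $C_*$ is a large constant.

We claim that $v+rz\in\cR$ for all $v\in\cV$ and $z\in Z\cup\{0\}$. For $v_0$, these points are within $2r$ of $\varphi$. If $v'$ was produced from $v+rz$, and $z'\in Z\cup\{0\}$, then
\[
\|v'+rz'-S_\tau(v+rz)\|_*\le\bigl(1+(1+m)^\sigma\bigr)r .
\]
The claim follows by induction from Lemma~\ref{lem:steer}. Hence failure never occurs in (P2). The assertion about the tube also follows, because $\|\ba^{v,z}(t)-S_t(v+rz)\|\le r/16$.

By Lemma~\ref{lem:entropy}, $\cR$ is covered by $Cr^{-D}$ balls of radius $Cr$ centered in $\cR$. Apply \eqref{eq:cover} to each of them, with a larger $m$ and a finer net that do not depend on $r$. This covers $S_\tau\cR$ by $Cr^{-D}$ balls of radius $r/8$. The concentric balls of radius $3r/16$ cover $\cV\setminus\{v_0\}$, and each contains at most one point of $\cV$. So the procedure stops, after $|\cV||Z|\le Cr^{-D}$ time steps.

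By Lemma~\ref{lem:compute}, each time step and each comparison of two points costs a power of $\log(1/r)$. Trying all $R$ and $r=2^{-j}$ in parallel adds another logarithmic factor. These factors are absorbed by starting from a slightly smaller $D$.
\end{proof}

\section{Rigorous integration of gradient equations up to infinite time}\label{sec:gradient}

In this section the equation is \eqref{eq:PDE}, and $X$ has zero mean if $p=1$. Let $G$ be the group of translations, or the trivial group if $X$ consists of even functions. We write $\langle u\rangle$ for the mean, and $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the normalized $L^2$ product and norm.

Put $(kL)^2=\sum_jk_j^2L_j^2$ and $A_k=-\mu_k/(kL)^{2p}$, and let $F'=(-1)^{p+1}N$. Then $A_k\to\infty$. The equation reads $\dot a=-(-\Delta)^p\nabla E(a)$, where
\[
E(a)=\tfrac12\sum_kA_k|a_k|^2+\langle F(u)\rangle\in(-\infty,+\infty].
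\]
With $|h|_H^2=\sum_k|h_k|^2(kL)^{-2p}$, solutions satisfy
\begin{equation}\label{eq:diss}
\frac{d}{dt}E(a)=-|\dot a|_H^2,\qquad|\dot a|_H\ge c|\nabla E(a)| .
\end{equation}
For $s>0$ and every $n\ge0$ we have $\|h\|\le Ce^{Cn}|h|_H+e^{-sn}\|h\|_s$. Optimizing over $n$ gives computable $C,\vartheta>0$ with
\begin{equation}\label{eq:interp}
\|h\|\le C|h|_H^{\vartheta}\|h\|_s^{1-\vartheta}.
\end{equation}

\subsection{The reduced energy and the length of trajectories}

Fix $R\ge2$, and take $\tau$ from Lemma~\ref{lem:local} with $M=R$. Choose $m\ge1$ with $A_k\ge2+4g(2R)$ for $|k|>m$, and write $\Pi=\Pi_m$. The following is a Lyapunov--Schmidt reduction, as in \cite{Sim}.

\begin{lem}\label{lem:reduce}
For complex $z=\Pi z$ with $\|z\|<R$, the equation $(I-\Pi)\nabla E(z+w)=0$ has a unique solution $w=\chi(z)$ with $\Pi w=0$ and $\|w\|\le R$. The function $\phi(z)=E(z+\chi(z))$ is holomorphic, $G$-invariant and computable. Its critical points correspond to equilibria. For real $a$ with $\|a\|<R$ and $z=\Pi a$,
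\begin{equation}\label{eq:reduce}
|a-z-\chi(z)|^2\le E(a)-\phi(z)\le|\nabla E(a)|^2,\qquad|\nabla\phi(z)|\le(1+g(2R))|\nabla E(a)| .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:g}, the map $w\mapsto-A^{-1}(I-\Pi)F'(z+w)$ is a contraction of the ball of radius $R$, with constant $1/4$. The same holds in the norm $\|\cdot\|_s$ whenever $\|z\|_s<R$ and $s\le2$. So $\chi$ is equivariant, and near each $z$ it is holomorphic for one of these norms with $s>0$. Iteration and truncation compute it at a cost polynomial in the number of digits.

Since $|F''|\le g(2R)$ on $[-2R,2R]$, the Hessian of $w\mapsto E(z+w)$ on the real ball is at least $2$. This gives the first two inequalities. The last follows from them and from $\nabla\phi(z)=\Pi\nabla E(z+\chi(z))$.
\end{proof}

Let $O\subset\{\|a\|<R\}$ be open. We call $J\ge1$, $\theta\in(0,1/2]$ and $C_0$ \emph{\L ojasiewicz constants} on $O$ if there are real numbers $c_1,\dots,c_J$ with
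\begin{equation}\label{eq:loj}
\min_j|\phi(\Pi a)-c_j|^{1-\theta}\le C_0|\nabla\phi(\Pi a)|\qquad(a\in O).
\end{equation}
The numbers $c_j$ need not be known. The gradient inequality \cite{Loj} states that near any point $z_0$, a real analytic function satisfies $|\phi-\phi(z_0)|^{1-\theta}\le C|\nabla\phi|$ for some $C$ and $\theta\in(0,1/2]$. By compactness, \emph{\L ojasiewicz constants always exist on $O=\{\|a\|<R-1\}$}.

\begin{lem}\label{lem:length}
From \L ojasiewicz constants on $O$ one can compute $C_1,\alpha>0$ such that every solution that lies in $O$ during $[T-\tau,t]$, with $t\ge T$, satisfies
\begin{equation}\label{eq:length}
\|a(t)-a(T)\|\le C_1\bigl(E(a(T))-E(a(t))\bigr)^\alpha .
\end{equation}
\end{lem}

\begin{proof}
On $[T,t]$ we have $\|a\|_\tau\le4R$, which bounds $|\nabla E(a)|$. So \eqref{eq:reduce} and \eqref{eq:loj} give
\begin{equation}\label{eq:LS}
\min_j|E(a)-c_j|^{1-\theta}\le C|\nabla E(a)| .
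\end{equation}
By \eqref{eq:diss},
\[
\int_T^t|\dot a|_H\le C\sum_{j=1}^J\int_{E(a(t))}^{E(a(T))}|y-c_j|^{\theta-1}\,dy\le\frac{2CJ}{\theta}\bigl(E(a(T))-E(a(t))\bigr)^\theta .
\]
Now apply \eqref{eq:interp} with $s=\tau$.
\end{proof}

It follows that every bounded solution converges to an equilibrium $e$. By \eqref{eq:LS}, the equilibria in a bounded set have finitely many energies. Moreover, \eqref{eq:diss} and \eqref{eq:LS} give
\begin{equation}\label{eq:decay}
\frac{d}{dt}E(a)\le-c\,(E(a)-E(e))^2
\end{equation}
for any solution that has spent the last $\tau$ units of time near $Ge$. So, for large $t$,
\begin{equation}\label{eq:rate}
E(a(t))-E(e)\le C/t,\qquad\|a(t)-e\|\le Ct^{-\alpha}.
\end{equation}

\subsection{Validation theorem on an infinite time interval}

\begin{thm}[\bf Global existence via the energy]\label{thm:test}
Let $O,C_1,\alpha$ be as in Lemma~\ref{lem:length}. Suppose that a solution lies in $O$ during $[T-\tau,T]$ and that $B(a(T),\eps)\subset O$. Let $\underline E$ be a lower bound for $\phi$ on $\Pi B(a(T),\eps)$. If
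\begin{equation}\label{eq:test}
2C_1\bigl(E(a(T))-\underline E\bigr)^\alpha<\eps,
\end{equation}
then the solution is global, converges to an equilibrium, and satisfies $\|a(t)-a(T)\|<\eps/2$ for all $t\ge T$.
\end{thm}

\begin{proof}
As long as $a(t)$ stays in $B(a(T),\eps)$, we have $E(a(t))\ge\underline E$ by \eqref{eq:reduce}. Then $\|a(t)-a(T)\|<\eps/2$ by \eqref{eq:length}. So the solution never leaves this ball.
\end{proof}

A solution $a$ is \emph{uniformly stable} if for every $\eps>0$ there is $\delta>0$ such that any solution within $\delta$ of $a$ at some time remains within $\eps$ of $a$ afterwards.

\begin{thm}[\bf Completeness of the energy test]\label{thm:stable}
Let $a$ be a bounded solution with limit $e$, and take \L ojasiewicz constants on a neighborhood $O$ of $e$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The solution is uniformly stable.
\item[\rm(b)] $e$ is a local minimizer of $E$ in $X$.
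\item[\rm(c)] For every small $\eps$, the hypotheses of Theorem~\ref{thm:test} hold for some $T$ and $\underline E$.
\end{itemize}
In that case, given the constants and a ball in $O$ with $e$ in its interior, an enclosure \eqref{eq:goal} can be computed and verified at a cost polynomial in $1/\eps$.
\end{thm}

\begin{rem}\label{rem:noneffective}
Thus, for each equation and each $R$, there is an algorithm that never returns a false enclosure and that handles every uniformly stable solution with limit in $\{\|a\|<R-1\}$. It contains three rational numbers $J,\theta,C_0$. In general these cannot be found from approximations of the coefficients. For instance, $\cos x$ is a uniformly stable solution of $u_t=-(1+\partial_x^2)^2u$ on $[-\pi,\pi]$, and any change of $\lambda_0$ sends the solution with this datum to zero or to infinity.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
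Since $a(t)\to e$, and by continuous dependence on bounded time intervals, (a) is equivalent to the Lyapunov stability of $e$.

Suppose that (a) holds and (b) fails. By \eqref{eq:reduce}, there are smooth points $z+\chi(z)$, arbitrarily close to $e$, with energy below $E(e)$. Their solutions converge to equilibria arbitrarily close to $e$. The energies of these equilibria are below $E(e)$ and tend to $E(e)$. This contradicts the finiteness of the set of such energies.

Assume (b). For small $\eps$ we have $\phi\ge E(e)$ within distance $3\eps$ of $\Pi e$. By \eqref{eq:rate}, the test is passed with $\underline E=E(e)$, and with a factor $2$ to spare, for all $T\ge C\eps^{-1/\alpha}$. This proves (c).

Assume (c). If $v$ is close enough to $e$, then $S_tv$ is close to $e$ on $[0,\tau]$, and $E(S_\tau v)$ is close to $E(e)\le E(a(T))$. Apply \eqref{eq:length} both to $a$ and to $S_tv$. As long as $S_tv$ stays in $B(a(T),\eps)$, its distance to $a(T)$ is at most $2C_1(E(a(T))-\underline E)^\alpha+o(1)<\eps$, where $o(1)\to0$ as $v\to e$. So $S_tv$ stays within $2\eps$ of $e$. This proves (a).

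For the cost, try $T=2^i$ and the radii $2^{-j}\eps$ in parallel. Corollary~\ref{cor:finite} and Lemma~\ref{lem:local} give the solution on $[0,T]$, and $E(a(T))$, to within any fixed power of $\eps$. A lower bound $\underline E$ of the same accuracy comes from evaluating $\phi$ on a grid. The grid has polynomially many points because $m$ is fixed. After time $T$, the approximation is taken to be constant.
\end{proof}

\subsection{Computing the \L ojasiewicz constants}

A numerical error can split a degenerate critical point into several, so we need an inequality that is unaffected by this. Below, $y\cdot z=\sum_iy_iz_i$.

\begin{lem}\label{lem:holo}
Let $\Phi$ be holomorphic near the closure of $\mathbb B=\{z\in\C^n:|z|<\rho\}$, with $|\nabla\Phi|\ge c_0>0$ on $\partial\mathbb B$. Let $z_1,\dots,z_J$ be its critical points in $\mathbb B$, with multiplicity, and assume $J\ge1$. If $z\in\mathbb B$ and $y=\nabla\Phi(z)$ has $|y|<c_0$, then
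\[
\min_j|\Phi(z)-\Phi(z_j)|\le4J\rho\,(2|y|/c_0)^{1/J}|y| .
\]
\end{lem}

\begin{proof}
The map $\nabla\Phi$ is proper over the ball $\{|y'|<c_0\}$. So it is a branched covering there with $J$ sheets, and the product of a holomorphic function over a fiber is holomorphic in $y'$ \cite[Chapter 15]{Rud}.

Assume $y\ne0$. The set $\{(w,s):\nabla\Phi(w)=sy\}$ is an analytic curve, finite over the disc $|s|<c_0/|y|$. By Puiseux's theorem there is a continuous path $z(s)$, $0\le s\le1$, analytic except at finitely many points, with $\nabla\Phi(z(s))=sy$ and $z(1)=z$. The derivative of $sy\cdot z(s)-\Phi(z(s))$ is $y\cdot z(s)$. Hence
\begin{equation}\label{eq:legendre}
\Phi(z)-\Phi(z(0))=\int_0^1y\cdot(z-z(s))\,ds .
\end{equation}

Put $\ell(w)=y\cdot w/|y|$ and $P(\zeta,y')=\prod_{\nabla\Phi(w)=y'}(\zeta-\ell(w))$. For $|\zeta|\le\rho$ we have $|P|\le(2\rho)^J$. If $\zeta=\ell(z(s))$, then $P(\zeta,sy)=0$, and the Schwarz lemma gives $|P(\zeta,0)|\le2(2\rho)^J|y|/c_0$. So the connected set $\ell(z([0,1]))$ lies in the union of $J$ discs of radius $2\rho(2|y|/c_0)^{1/J}$. Its diameter is at most $4J\rho(2|y|/c_0)^{1/J}$. Since $z(0)$ is a critical point, \eqref{eq:legendre} proves the lemma.
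\end{proof}

For real $\bar z\in\Pi X$, let $\Sigma(\bar z)$ be the complexification of the space of $z\in\Pi X$ orthogonal to all $\partial_j\bar z$. An equilibrium $e$ has \emph{finite multiplicity} if the only equilibria near $e$ in the complexification of $X$ are small complex translates $e(\cdot+\xi)$, $\xi\in\C^d$. For even functions this means that $e$ is an isolated complex equilibrium. The kernel of $Df(e)$ may have any dimension.

\begin{thm}[\bf Computable constants]\label{thm:effective}
Let $\mathbb B=\{z\in\Sigma(\bar z):|z-\bar z|<\rho\}$, with $\bar z$ and $\rho$ dyadic, have its closure in $\{\|z\|<R\}$. Let $\Phi$ be the restriction of $\phi$ to $\Sigma(\bar z)$. Suppose that $\nabla\Phi$ does not vanish on $\partial\mathbb B$ and has degree $J\ge1$. Then one can verify this, and compute \L ojasiewicz constants with $\theta=1/(J+1)$ on
\[
O=\{a:\ \|a\|<R,\ |z-\bar z|<\rho\text{ for some }z\in G\,\Pi a\}.
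\]
Every equilibrium $e$ of finite multiplicity with $\|e\|<R$ lies in such a set $O$.

Hence, if a solution converges to a local minimizer of finite multiplicity, then \eqref{eq:goal} is obtained from the equation and the datum alone, at a cost polynomial in $1/\eps$. If $\ker Df(e)$ is the tangent space of $Ge$, the cost is polynomial in $\log(1/\eps)$.
\end{thm}

\begin{proof}
A lower bound for $|\nabla\Phi|$ on the sphere, the degree $J$, and an upper bound for $|\Phi|$ are found from finitely many evaluations. The degree is the number of critical points $z_j$. Lemma~\ref{lem:holo}, together with the trivial bound when $|\nabla\Phi|\ge c_0$, gives
\[
\min_j|\Phi-\Phi(z_j)|\le C|\nabla\Phi|^{1+1/J}\quad\text{on }\mathbb B,
\]
with a computable $C$. For $a\in O$, let $z$ be a point of $G\,\Pi a$ closest to $\bar z$. Then $\langle z-\bar z,\partial_jz\rangle=0$, so $\langle z,\partial_j\bar z\rangle=0$ and $z\in\mathbb B$. Since $|\nabla\Phi(z)|\le|\nabla\phi(\Pi a)|$, inequality \eqref{eq:loj} holds with $c_j=\operatorname{Re}\Phi(z_j)$.

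Let $e$ have finite multiplicity, and put $z_*=\Pi e$. Near $z_*$, the space $\Sigma(z_*)$ and the vectors $\partial_jz$ tangent to the $G$-orbit span the whole space, and $D\phi(z)$ annihilates these vectors. So a critical point of $\phi|_{\Sigma(z_*)}$ near $z_*$ is a critical point of $\phi$, and hence a small complex translate of $z_*$. The manifold of these translates meets $\Sigma(z_*)$ only at $z_*$, because their tangent spaces are complementary. Thus the hypothesis holds for $\bar z=z_*$ and small $\rho$.

The hypothesis persists for dyadic $\bar z$ near $z_*$ with the same Fourier support. Indeed, the rank of the vectors $\partial_j\bar z$ depends only on this support, so $\Sigma(\bar z)$ varies continuously. Trying all $R,\bar z,\rho$ in parallel multiplies the cost in Theorem~\ref{thm:stable} by a constant.

Finally, suppose that $\ker Df(e)$ is the tangent space of $Ge$. For small $\rho$ and $\bar z$ near $z_*$, we have $J=1$, and the Hessian of $\Phi$ is positive definite on the closed real ball. This is verified once. The unique critical point is real, so $c_1=E(e)$ is the minimum of $\Phi$ on that ball. By \eqref{eq:LS} with $\theta=1/2$, we may take $\underline E=E(a(T))-C|\nabla E(a(T))|^2$, and no grid is needed. The same inequality gives exponential convergence of the energy. By \eqref{eq:length} and Lemma~\ref{lem:local}, $\nabla E(a(T))$ decays exponentially too. So $T=O(\log(1/\eps))$ suffices, and Corollary~\ref{cor:finite} gives the cost.
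\end{proof}

\subsection{Isolated minimizers of arbitrary multiplicity}

We call $e$ an \emph{isolated minimizer} if $E>E(e)$ at all points near $e$ outside $Ge$. In this case the branching scheme needs no \L ojasiewicz constants as input.

\begin{thm}[\bf Enclosures modulo translations]\label{thm:isolated}
Let $a$ be a bounded solution with limit $e$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] For every $\eps>0$ there are $T$ and a certificate with $a(T)\in\cT$ whose tube lies within $\eps$ of one $G$-orbit.
\item[\rm(b)] $e$ is an isolated minimizer.
\end{itemize}
In that case, the certificate and an enclosure on $[0,T]$ are found from the equation and the datum alone, at a cost polynomial in $1/\eps$. For even functions this gives \eqref{eq:goal}.
\end{thm}

\begin{proof}
Assume (a). For each $\eps$, Theorem~\ref{thm:sound} gives $\delta$ such that all $\delta$-solutions starting at $a(T)$ stay within $2\eps$ of $Ge$. Since $\|a(t)-e\|_*\to0$, Lemma~\ref{lem:steer} shows that they can reach every point $z+\chi(z)$ with $z$ close enough to $\Pi e$. As in the proof of Theorem~\ref{thm:stable}, this forces $e$ to be a local minimizer.

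Suppose that it is not isolated. By \eqref{eq:reduce}, $\Pi e$ is in the closure of the semianalytic set $\{\phi=E(e)\}\setminus G\,\Pi e$. By the curve selection lemma \cite{Loj}, an analytic arc $z(s)$ starts at $\Pi e$ and lies in this set for $s>0$. Its points near $\Pi e$ are local minimizers of $\phi$, so $z(s)+\chi(z(s))$ is an arc of equilibria that leaves $Ge$. Moving slowly along this fixed arc gives a $\delta$-solution for any $\delta>0$. For small $\eps$ this is a contradiction, and (b) follows.

Assume (b). Near $Ge$, the function $\cE(v)=E(S_\tau v)-E(e)$ is nonnegative, and it is Lipschitz by Lemma~\ref{lem:local}. By Theorem~\ref{thm:stable}, solutions starting near $Ge$ stay near it. Their limits have energy $E(e)$ and so lie in $Ge$. Thus \eqref{eq:length} and \eqref{eq:decay} give, near $Ge$,
\begin{equation}\label{eq:lyap}
\dist(S_\tau v,Ge)\le C_1\cE(v)^\alpha,\qquad\cE(S_\tau v)+c\,\cE(S_\tau v)^2\le\cE(v).
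\end{equation}
We may assume $\alpha\le1$.

Let $b$ be a $\delta$-solution starting within $2\delta$ of $Ge$, and put $v_i=b(i\tau)$ and $h=C_2\sqrt\delta$. Suppose that $v_i$ is in the neighborhood where \eqref{eq:lyap} holds and that $\cE(v_i)\le h$. If $C_2$ is large and $\delta$ is small, then
\[
\dist(v_{i+1},Ge)\le C_1h^\alpha+C\delta,\qquad\cE(v_{i+1})\le\max(h/2,\,h-ch^2/4)+C\delta\le h .
\]
By induction and \eqref{eq:lip}, $b$ stays within $C\delta^{\alpha/2}$ of $Ge$.

Take $\delta=c\eps^{2/\alpha}$. By \eqref{eq:rate}, $\|a(T)-e\|\le\delta$ for $T\ge C\delta^{-1/\alpha}$. Apply Theorem~\ref{thm:cost} to the datum $a(T)$, with a fixed ball as $\cB$. For small $c$ it gives, at polynomial cost, a certificate whose tube is within $\eps/2$ of $Gv_0$. That the tube is within $\eps$ of $Gv_0$ can be checked on grids of polynomial size in $[0,\tau]$ and in $G$. The unknown parameters $R$, $T=2^i$ and $r=2^{-j}$ are tried in parallel, and Corollary~\ref{cor:finite} covers $[0,T]$.
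\end{proof}

\section{Application to an Ohta--Kawasaki equation}\label{sec:OK}

We now show that the polynomial cost in Section~\ref{sec:gradient} cannot be reduced to $\eps^{-o(1)}$. Let $\Lambda=(7+\sqrt{193})/6\in(3,4)$, a root of $3\Lambda^2-7\Lambda-12$, and put $\omega=4/(3(4-\Lambda))$. Take $d=2$ and $(L_1,L_2)=(1,\sqrt\Lambda)$. On even functions with zero mean, consider
\begin{equation}\label{eq:OK}
u_t=-\Delta\bigl(\Delta u+(1+\Lambda)u-F'(u)\bigr)-\Lambda u,\qquad F(u)=u^3+\tfrac32\omega u^4+F_6u^6+F_8u^8 .
\end{equation}

\begin{thm}[\bf Lower bound]\label{thm:lower}
There are algebraic numbers $F_6$ and $F_8>0$ for which $0$ is an isolated minimizer of finite multiplicity and the following holds. There are $c>0$ and data $\varphi,\varphi_\eps$, whose solutions converge to $0$, such that $\|\varphi\|_s<\infty$ for some $s>0$ and, for all small $\eps$,
\[
\|\varphi-\varphi_\eps\|\le\exp(-c\eps^{-1/3}),\qquad\sup_{t\ge0}\|S_t\varphi-S_t\varphi_\eps\|>2\eps .
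\]
So any correct algorithm that proves \eqref{eq:goal} for $\varphi$ needs, in the worst case, at least a constant times $\eps^{-1/3}$ digits of $\varphi$.
\end{thm}

\begin{proof}
Here $A_k=\sA((kL)^2)$ with $\sA(s)=(s-1)(s-\Lambda)/s$. Put $\cc_n=2\cos(nx_1)$ and $\dd_n=2\cos(n\sqrt\Lambda x_2)$. The kernel of $A$ consists of the functions $z=\xi\cc_1+\eta\dd_1$, and $A$ is positive definite on the other modes. Near $0$, the proof of Lemma~\ref{lem:reduce} therefore applies with $\Pi$ the projection onto the kernel, with different constants in \eqref{eq:reduce}.

Translations by half periods make $\phi$ even in $\xi$ and in $\eta$. Give $\xi$ weight $1$ and $\eta$ weight $2$. In Appendix~\ref{app} we choose $F_6$ so that
\begin{equation}\label{eq:normal}
\phi=\beta_1\eta^4-\beta_2\xi^4\eta^2+\beta_3\xi^8+(\text{terms of weight at least }10),
\end{equation}
where $\beta_1,\beta_2>0$, and $\beta_1$, $\beta_2$, $\beta_3-70F_8$ do not depend on $F_8$. Take an integer $F_8>0$ with $4\beta_1\beta_3>\beta_2^2$. The leading part of \eqref{eq:normal} is then positive off the origin and has no other complex critical point. By weighted scaling, the same holds for $\phi$ near $0$. So $0$ is an isolated minimizer of finite multiplicity, and all nearby solutions converge to it.

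We use the center manifold theorem in the form of \cite[Chapter 2]{HI}. The nonlinearity is smooth from the space with norm $\|\cdot\|_*$ to the corresponding space with weight $(1+|k|)^2$. For large real $y$, the resolvent $(iy-\cL)^{-1}$ has norm $O(|y|^{-1})$ on $X$, and norm $O(|y|^{-1/2})$ from the second space to the first. The theorem gives a locally invariant $C^6$ graph $z+\psi(z)$ over the kernel, with $\psi(0)=D\psi(0)=0$, which respects the two sign symmetries. The flow on it is $\dot z=V(z):=\Pi f(z+\psi(z))$.

We compare $V$ with
\[
V_0(z):=\Pi f(z+\chi(z))=-\tfrac12(\partial_\xi\phi,\ \Lambda\partial_\eta\phi).
\]
Invariance means that $(I-\Pi)f(z+\psi(z))=D\psi(z)V(z)$, whereas $(I-\Pi)f(z+\chi(z))=0$. The inverse function theorem gives $\|\psi(z)-\chi(z)\|_*\le C|z||V(z)|$. Since $\Pi\cL=0$, we obtain $|V-V_0|\le C|z|^2|V|$, and so
\begin{equation}\label{eq:compare}
|V(z)-V_0(z)|\le C|z|^2|V_0(z)| .
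\end{equation}

On the invariant axis $\eta=0$, this gives $\dot\xi=-4\beta_3\xi^7+O(\xi^9)$. The second equation has the form $\dot\eta=\eta h(\xi,\eta)$, where $h$ is $C^2$ and even in $\eta$. At $\eta=\xi^3$, \eqref{eq:normal} and \eqref{eq:compare} give $\xi^3h(\xi,\xi^3)=\Lambda\beta_2\xi^7+O(\xi^9)$. Hence
\[
h(\xi,0)=\Lambda\beta_2\xi^4+O(\xi^6).
\]

Let $\varphi$ be the point of the graph above $(\xi_0,0)$, with $\xi_0>0$ small. It has a backward continuation, so $\|\varphi\|_s<\infty$ for some $s>0$. Its solution has $\xi(t)\ge c(1+t)^{-1/6}$. Therefore $\int_0^Th(\xi(t),0)\,dt\ge c_*T^{1/3}$ for $T\ge1$, with some $c_*>0$.

Let $\varphi_\eps$ be the point of the graph above $(\xi_0,\eta_0)$, where $\eta_0=\exp(-\frac12c_*\eps^{-1/3})$. If the two solutions stayed within $2\eps$ of each other, the Lipschitz continuity of $h$ would give
\[
2\eps\ge\eta(1/\eps)\ge\eta_0\exp(c_*\eps^{-1/3}-C).
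\]
This is false for small $\eps$.

Finally, answer each request for precision $2^{-n}$ by an approximation of $\varphi$ within $2^{-n-1}$. These answers are also valid for $\varphi_\eps$ as long as $2^{-n-1}\ge\|\varphi-\varphi_\eps\|$. No function is within $\eps$ of both solutions, so a correct algorithm must request a higher precision.
\end{proof}

\section*{Conclusion}

Hyperbolicity is not needed for rigorous integration up to infinite time. The branching scheme proves global existence on the basin of every attractor. For \eqref{eq:PDE}, the energy test follows every uniformly stable bounded solution for all time, at a cost polynomial in $1/\eps$, and no method does better than a power of $1/\eps$ in general.

Some questions remain. For an isolated minimizer of infinite multiplicity, without the even symmetry, we control the translation only through constants that we do not know how to compute. For non-isolated minimizers, Remark~\ref{rem:noneffective} shows that approximate coefficients cannot suffice in general. We do not claim that the exponents in our upper bounds are optimal. The results are analytical, and we have not implemented the procedures. In practice, the constants of Lemma~\ref{lem:stab} should be replaced by computed bounds on the evolution operator, such as those of \cite{BB,LT}.

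\appendix
\section{Expansion of the reduced energy}\label{app}

We prove \eqref{eq:normal}. The definitions of $\omega$ and $\Lambda$ give $1/\sA(4)=\omega$ and $1/\sA(1+\Lambda)=\omega/2$. Put $\omega'=1/\sA(4\Lambda)<\omega$. Let $P$ remove the constant mode and the kernel modes. With $u_1=\xi\cc_1+\eta\dd_1$, the quadratic part of $\chi$ is
\[
u_2=-3A^{-1}Pu_1^2=-3\omega(\xi^2\cc_2+\xi\eta\cc_1\dd_1)-3\omega'\eta^2\dd_2 .
\]
The function $\phi$ has no terms of degree below four. Its quartic part is
\begin{align*}
\phi_4&=\tfrac32\omega\langle u_1^4\rangle+\tfrac32\langle u_1^2u_2\rangle\\
&=\tfrac32\omega(6\xi^4+24\xi^2\eta^2+6\eta^4)-\tfrac32(6\omega\xi^4+24\omega\xi^2\eta^2+6\omega'\eta^4)=9(\omega-\omega')\eta^4 .
\end{align*}
So $\beta_1=9(\omega-\omega')>0$.

The cubic part of $F'(u_1+u_2)$ is $g_3=6u_1u_2+6\omega u_1^3$. Minimizing over the cubic part of $\chi$ gives
\[
\phi_6=\langle u_2^3\rangle+9\omega\langle u_1^2u_2^2\rangle-\tfrac12\langle Pg_3,A^{-1}Pg_3\rangle+F_6\langle u_1^6\rangle .
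\]
We compute $\phi_6$ modulo $\eta^4$. The term $\eta^2\dd_2$ of $u_2$ can be omitted, because at order $\eta^2$ it is multiplied only by functions independent of $x_2$. With this omission,
\begin{align*}
u_1u_2&=-3\omega\bigl[\xi^3(\cc_3+\cc_1)+\xi^2\eta(2\cc_2+2)\dd_1+\xi\eta^2\cc_1\dd_1^2\bigr],\\
Pg_3&=-12\omega\xi^3\cc_3-18\omega\xi^2\eta\,\cc_2\dd_1+O(\eta^3).
\end{align*}
Hence, modulo $\eta^4$,
\begin{align*}
\langle u_2^3\rangle&=-324\omega^3\xi^4\eta^2,\\
9\omega\langle u_1^2u_2^2\rangle&=324\omega^3\xi^6+2592\omega^3\xi^4\eta^2,\\
-\tfrac12\langle Pg_3,A^{-1}Pg_3\rangle&=-\frac{144\omega^2}{\sA(9)}\xi^6-\frac{648\omega^2}{\sA(4+\Lambda)}\xi^4\eta^2,\\
\langle u_1^6\rangle&=20\xi^6+180\xi^4\eta^2 .
\end{align*}
Choose $20F_6=144\omega^2/\sA(9)-324\omega^3$. The coefficient of $\xi^6$ then vanishes, and that of $\xi^4\eta^2$ is $-\beta_2$, where
\[
\beta_2=648\omega^2\Bigl(\omega+\frac1{\sA(4+\Lambda)}-\frac2{\sA(9)}\Bigr).
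\]
Since $3<\Lambda<4$, we have $\omega>4/3$ and $\sA(9)>40/9$, so $\beta_2>0$. Finally, $F_8$ enters the terms of degree at most eight only through $F_8\langle u_1^8\rangle$, and $\langle\cc_1^8\rangle=70$. This proves \eqref{eq:normal}.

\end{document}
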